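\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pf}{Pf}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Fractional Moments of Characteristic Polynomials of Real Elliptic Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
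\maketitle

\begin{abstract}
We determine the moments of the absolute characteristic polynomial of the real elliptic ensemble on the real bulk, for every complex exponent with $\Re\ell>-1$ and every symmetry parameter $\tau\in(-1,1)$. This proves a conjecture of Kivimae, who treated positive integers $\ell$ and $\tau\ge0$. The relative error is $O(e^{-c\dd^2})$, where $\dd$ is the distance to the boundary of the spectrum in microscopic units. The constants depend only on the exponent, so the result holds all the way to the edge scale and to the scale of weak non-Hermiticity. We also compute the limit at the edge, which shows that the error bound has the optimal form. The proofs rest on an exact Fredholm Pfaffian formula, valid for all matrix sizes.
\end{abstract}

\section{Introduction}

Moments of the characteristic polynomial of a random matrix control the fluctuations of its log-determinant. They are also the main input when the equilibria of a random dynamical system are counted by the Kac--Rice formula. For non-gradient systems the relevant matrices are real and partly symmetric, and the basic model is the real elliptic ensemble \cite{Fy,Ki}.

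Integer moments of this ensemble can be reduced to Pfaffians whose size is the exponent. In this way Kivimae \cite{Ki} found their asymptotics on the real bulk, and conjectured a formula for all real exponents $\ell>-1$. In this paper we prove the conjecture, in a form that is uniform in the spectral point and in the degree of symmetry.

\subsection{Result}

For $\tau\in(-1,1)$, let $A_{N,\tau}$ be a real $N\times N$ matrix with density proportional to
\[
\exp\Big(-\frac{N}{2(1-\tau^2)}\big(\Tr AA^t-\tau\Tr A^2\big)\Big).
\]
For large $N$ its eigenvalues fill the ellipse $\mathcal E_\tau$ with semi-axes $1+\tau$ and $1-\tau$. For $\mu\in\R$ and $\Re\ell>-1$, define $R_N=R_N(\ell,\tau,\mu)$ by
\begin{equation}\label{eq:R}
\E|\det(A_{N,\tau}-\mu I)|^\ell=
\Big(\frac2N\Big)^{\frac{N\ell}2}\prod_{i=1}^N\frac{\Gamma(\frac{i+\ell}2)}{\Gamma(\frac i2)}\cdot
\frac{(1+\tau)^{\ell/2}}{(1-\tau^2)^{\ell(\ell+1)/4}}\,e^{\frac{N\ell\mu^2}{2(1+\tau)}}\,R_N .
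\end{equation}
The factor before the dot is the classical value of the moment at $\tau=\mu=0$. The eigenvalue density is $N/(\pi(1-\tau^2))$, so the distance from $\mu$ to the boundary in microscopic units is
\[
\dd=\sqrt{\frac{N}{1-\tau^2}}\;\dist(\mu,\partial\mathcal E_\tau).
\]

\begin{theorem}\label{thm:main}
Let $\mathcal L$ be a compact subset of $\{\Re\ell>-1\}$. There are $C,c,\dd_0>0$, depending only on $\mathcal L$, with the following property. For all $\ell\in\mathcal L$, $N\ge1$, $\tau\in(-1,1)$ and $\mu\in(-1-\tau,1+\tau)$ with $\dd\ge\dd_0$,
\[
|R_N-1|\le Ce^{-c\dd^2}.
\]
\end{theorem}

If $|\mu|\le(1-\epsilon)(1+\tau)$, then $\dd^2\ge\epsilon^2N(1-|\tau|)/2$. The error is therefore exponentially small in $N$ for fixed $\tau$ and $\mu$, and it tends to zero for such $\mu$ as soon as $N(1-|\tau|)\to\infty$. Expanding the Gamma functions gives the following, where $G$ is the Barnes function.

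\begin{corr}\label{cor:conj}
Under the assumptions of Theorem \ref{thm:main},
\[
\E|\det(A_{N,\tau}-\mu I)|^\ell=e^{\frac{N\ell}2\left(\frac{\mu^2}{1+\tau}-1\right)}N^{\ell(\ell-1)/4}\,C_\tau(\ell)\big(1+O(N^{-1}+e^{-c\dd^2})\big),
\]
where the implied constant depends only on $\mathcal L$, and
\[
C_\tau(\ell)=\frac{(1+\tau)^{\ell/2}}{(1-\tau^2)^{\ell(\ell+1)/4}}\cdot\frac{(2\pi)^{\ell/2}\,G(\frac12)}{2^{\ell(\ell-1)/4}\,G(\frac\ell2+1)\,G(\frac\ell2+\frac12)} .
\]
In particular, Conjecture 1.2 of \cite{Ki} holds. Moreover, along any sequence of parameters with $|\mu|<1+\tau$ and $\dd\to\infty$,
\[
\frac{\log|\det(A_{N,\tau}-\mu I)|-\frac N2\big(\frac{\mu^2}{1+\tau}-1\big)+\frac14\log\big(N\frac{1-\tau}{1+\tau}\big)}{\sqrt{\frac12\log\frac N{1-\tau^2}}}
\]
converges in law to a standard Gaussian.
\end{corr}

Our second result describes the edge, where $\dd$ stays bounded. Let $D_k$ be the parabolic cylinder function, and put
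\[
f_1(v)=D_\ell(v),\qquad f_2(v)=\frac\ell4\int_v^\infty D_{\ell-1}(w)\,dw .
\]
Define a $2\times2$ matrix kernel and its Fredholm Pfaffian by
\begin{gather*}
\mathcal H_{ii'}(a,a')=\frac1{\sqrt{2\pi}\,\Gamma(\ell+1)}\int_0^\infty\big(f_i(a+u)f_{i'}'(a'+u)-f_i'(a+u)f_{i'}(a'+u)\big)\,du,\\
\mathcal P_\ell(t)=1+\sum_{r\ge1}\frac1{r!}\int_{(-t,\infty)^r}\pf\big[\mathcal H(a_p,a_q)\big]_{1\le p,q\le r}\,da_1\cdots da_r .
\end{gather*}

\begin{theorem}\label{thm:edge}
Fix $\tau\in(-1,1)$ and $\Re\ell>-1$, and let $\mu=1+\tau+\frac t2\sqrt{(1-\tau^2)/N}$. Then $R_N\to\mathcal P_\ell(t)$ as $N\to\infty$, locally uniformly in $t\in\R$. If $\ell\ne0$, then as $t\to-\infty$
\begin{equation}\label{eq:tail}
\mathcal P_\ell(t)=1-\frac{|t|^{2\ell-5}e^{-t^2/2}}{\sqrt{2\pi}\,\Gamma(\ell)}\,(1+o(1)).
\end{equation}
\end{theorem}

The limit does not depend on $\tau$. For $t<0$ and large $N$ we have $\dd=|t|/2$. Hence, for every $\ell\neq0$, the uniform bound in Theorem \ref{thm:main} is optimal up to the values of the constants.

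Both theorems follow from an exact formula for $R_N$, Theorem \ref{thm:exact}, which holds for all $N$ and all real $\mu$. We do not treat non-real $\mu$ or asymptotics at a fixed $\mu$ outside the ellipse. Nor do we compute the limit when $N(1-|\tau|)$ stays bounded.

\subsection{Related Results}

The closest work is \cite{Ki}, whose Theorem 1.1 is the moment formula of Corollary \ref{cor:conj} for positive integers $\ell$, fixed $\tau\in[0,1)$, and $\mu$ at a fixed distance from the edge. The first two moments had been found in \cite{Fy,FT}.

For the real Ginibre ensemble, $\tau=0$, the fractional formula was conjectured by Serebryakov and Simm \cite{SS}. Cipolloni and Landon \cite[Theorem 1.4]{CL} proved it for exponents in $[0,L]+\ii[-c,c]$, at a fixed distance from the edge, with error $O(N^{-c})$. Their theorem goes further in other directions, since it allows general i.i.d.\ entries and several points. It does not cover $\tau\ne0$, negative exponents or the edge. We know of no earlier asymptotics for a non-integer moment with $0<|\tau|<1$.

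For complex Ginibre and random normal matrices, fractional moments in the bulk were obtained by Webb and Wong \cite{WW} and by Bourgade, Dubach, Hartung and Keles \cite{BDHK}. Dea\~no and Simm \cite{DS} related the edge behaviour of such moments to Painlev\'e IV. For integer exponents, Lahiry and Wolfs \cite{LW} obtained exponentially small errors from a Gram determinant, which is a determinantal counterpart of \eqref{eq:even} below.

\subsection{Method}

We start from the Pfaffian formula for products of characteristic polynomials, and merge the points as in \cite{Ki}. For even $\ell$, this writes $R_N$ as a Pfaffian of size $\ell$. We rearrange it into a series that makes sense for every $\ell$. The Taylor coefficients in $(\mu,\tau)$ of this series, and those of $R_N$, are polynomials in $\ell$. The identity therefore extends from even integers to all exponents. The outcome is similar in spirit to the Geronimo--Case--Borodin--Okounkov formula for Toeplitz determinants \cite{GC,BO}.

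The series is built from a kernel $T(m,k)$. At non-negative integer indices these are the matrix elements of the displacement and squeeze operators of the harmonic oscillator. For fractional $\ell$, all indices $k=\ell-1,\ell-2,\dots$ contribute. We estimate two values of $k$ by a contour integral, and control all the others by a recurrence in $k$, which is coercive when $\dd$ is large.

Section \ref{sec:exact} proves the exact formula and Section \ref{sec:main} deduces the two theorems. They use three estimates on $T$, which are proved in Section \ref{sec:kernel}. Corollary \ref{cor:conj} is derived in Appendix \ref{sec:app}.

\section{Characteristic Polynomials and Pfaffians}\label{sec:exact}

Throughout, $X=\sqrt N A_{N,\tau}$, $\N_0=\{0,1,\dots\}$, and
\begin{gather*}
x=\frac{\sqrt N\mu}{1+\tau},\qquad s=\sqrt{1-\tau^2},\qquad \lambda=\sqrt{\frac{1-\tau}{1+\tau}},\qquad \sigma=\frac{\sqrt\tau}s,\\
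b=s^{1/2}e^{-(1+\tau)x^2/2},\qquad g(z)=(1+\tau)xz-\tfrac12\tau z^2 .
\end{gather*}
Note that $\sigma$ is imaginary when $\tau<0$. Let $\xi,\xi'$ be independent standard Gaussians, and set $y=x+\sigma\xi$ and $y'=(1+\tau)x+\ii\sqrt\tau\,\xi'$. Then $\E e^{zy'}=e^{g(z)}$.

For $m,k\in\C$ with $p=m-k\in\Z$, define
\begin{equation}\label{eq:T}
T(m,k)=b\,s^k\,\E\,\Psi(y),\qquad
\Psi(y)=\frac1{2\pi\ii}\oint z^{-p-1}\Big(1-\frac yz\Big)^ke^{g(z)}\,dz .
\end{equation}
The power is principal, and the contour winds once around its cut $[0,y]$. We let $\sP$ and $\sQ$ act on the variable $k$ by
\[
\sP f(k)=f(k+1)-kf(k-1),\qquad \sQ f(k)=f(k+1)+kf(k-1),
\]
and write $\tilde T=\sP T$.

\begin{lem}\label{lem:T}
The function $T(m,k)$ is holomorphic in $(x,\tau)\in\C\times\{|\tau|<1\}$. For fixed $p$, its Taylor coefficients at $(0,0)$ are polynomials in $k$, and those of total degree less than $p/2$ vanish. Moreover,
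\begin{align}
T(m-1,k)-(m+1)T(m+1,k)&=\lambda^{-1}\tilde T(m,k)=\partial_xT(m,k),\label{eq:rec1}\\
T(m-1,k)+(m+1)T(m+1,k)&=(2x+\lambda\sQ)T(m,k),\label{eq:rec2}\\
(m+\tfrac12-x^2)\,T(m,k)&=\big(\lambda x\sQ+\tfrac14\lambda^2\sQ^2-\tfrac14\lambda^{-2}\sP^2\big)T(m,k).\label{eq:rec3}
\end{align}
\end{lem}

\begin{proof}
Take the contour at distance one from $[0,y]$. On it,
$\Re g(z)=-\frac12t^2\Re(\tau\sigma^2)\xi^2+O(1+|\xi|)$ for some $t\in[0,1]$, and the other factors grow polynomially in $\xi$. Since $\Re(\tau\sigma^2)=\Re s^{-2}-1>-1$, the expectation converges locally uniformly. It is even in $\sigma$, and so it is holomorphic in $(x,\tau)$.

Expanding on a large circle gives
\begin{equation}\label{eq:series}
\Psi(y)=\sum_{i\ge\max(0,-p)}\binom ki(-y)^i\,\frac{\E\,y'^{\,p+i}}{(p+i)!}.
\end{equation}
Near $(0,0)$ both $\E|y|^i$ and $\E|y'|^i$ are at most $2^{-i}\sqrt{i!}$, so the expectation in $\xi$ may be taken termwise. The polynomial $\E y'^{\,l}$ in $(x,\tau)$ vanishes to order at least $l/2$. This proves the claims on Taylor coefficients.

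For $m,k\in\N_0$, the number $T(m,k)$ is the coefficient of $z^m$ in $b\,s^ke^{g(z)}\E(z-y)^k$. Hence
\begin{equation}\label{eq:gen}
\mathcal G(z,u):=\sum_{m,k\ge0}T(m,k)\frac{z^mu^k}{k!}=b\exp\big(g(z)+s(z-x)u+\tfrac12\tau u^2\big).
\end{equation}
Direct differentiation gives
\[
(z-\partial_z)\mathcal G=\lambda^{-1}(\partial_u-u)\mathcal G=\partial_x\mathcal G,\qquad
(z+\partial_z)\mathcal G=\big(2x+\lambda(\partial_u+u)\big)\mathcal G .
\]
Thus \eqref{eq:rec1} and \eqref{eq:rec2} hold for each $p$ and all large integers $k$. As the Taylor coefficients are polynomials in $k$, they hold for all $k$. Finally, the squares of the operators on the left of \eqref{eq:rec2} and \eqref{eq:rec1} differ by $4m+2$, which gives \eqref{eq:rec3}.
\end{proof}

The next bound serves to justify convergence. It is proved in Section \ref{sec:kernel}.

\begin{lem}\label{lem:apriori}
Fix $\Re\ell>-1$. Every point of $\R\times(-1,1)$ has a complex neighbourhood on which, for some $C>0$ and $\theta<1$,
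\[
\sqrt{n!\,|j|!}\;|T(\ell+n,\ell-j)|\le C\theta^{n+j}\qquad(n\ge1,\ j\ge-2).
\]
\end{lem}

Define $w_0=w_1=1$ and $w_{j+2}=(\ell-j)w_j$. By induction,
\begin{equation}\label{eq:w}
|w_j|\le(1+j)^{|\ell|}\sqrt{j!}.
\end{equation}
For $j,j'\ge0$, write $k=\ell-j$ and $k'=\ell-j'$, and set
\begin{align*}
M_{jj'}&=\sum_{m\in\ell+N+2\N_0}\frac{\Gamma(m+1)}{\Gamma(\ell+1)}\Big(\tilde T(m,k)T(m,k')-T(m,k)\tilde T(m,k')\Big),\\
\Sigma&=\sum_{j\ge1}|w_j|\Big(\sum_{m\in\ell+N+2\N_0}|\Gamma(m+1)|\big(|T(m,k)|^2+|\tilde T(m,k)|^2\big)\Big)^{1/2}.
\end{align*}
Let $\mathcal J_r$ be the set of sequences $1\le j_1<\dots<j_{2r}$ with $j_a\equiv a\pmod2$ for all $a$.

\begin{theorem}\label{thm:exact}
For all $N\ge1$, $\tau\in(-1,1)$, $\mu\in\R$ and $\Re\ell>-1$,
\begin{equation}\label{eq:exact}
R_N=1+\sum_{r\ge1}\ \sum_{(j_1,\dots,j_{2r})\in\mathcal J_r}w_{j_1}\cdots w_{j_{2r}}\,\pf\big[M_{j_aj_{a'}}\big]_{1\le a,a'\le2r}.
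\end{equation}
The series converges absolutely, and
\begin{equation}\label{eq:Sigma}
|R_N-1|\le\exp\big(\Sigma^2/|\Gamma(\ell+1)|\big)-1 .
\end{equation}
\end{theorem}

We first recall the formula for products of characteristic polynomials. Versions of it appear in \cite{APS,AKP,SS}. We include a proof that covers all $\tau$ and both parities of $N$; the use of a heat equation is in the spirit of \cite{Gr}. Let $H_m(z)=e^{-\tau\partial_z^2/2}z^m$ and $\Delta(z)=\prod_{a<a'}(z_{a'}-z_a)$.

\begin{lem}\label{lem:product}
Let $\ell\ge2$ be even, and put
\[
\kappa(z,z')=\sum_{m=0}^{N+\ell-2}\frac{H_m(z)H_{m+1}(z')-H_{m+1}(z)H_m(z')}{m!}.
\]
Then
\[
\Delta(z)\,\E\prod_{a=1}^\ell\det(z_a-X)=\prod_{i=1}^{\ell/2}(N+2i-2)!\cdot\pf\big[\kappa(z_a,z_{a'})\big]_{1\le a,a'\le\ell}.
\]
\end{lem}

\begin{proof}
Write $\Pi=\prod_a\det(z_a-X)$, and let $\chi_\nu$ denote the Schur function. The dual Cauchy identity gives
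\[
\Delta(z)\Pi=\sum_\nu(-1)^{|\nu|}\chi_\nu(X)\det[z_a^{h_i}]_{1\le a,i\le\ell},\qquad h_i=N-\nu_i'+i-1,
\]
where $\nu$ has at most $N$ rows and $\ell$ columns.

Suppose first that $\tau=0$. Sommers and Khoruzhenko \cite{SK} proved, for every $N$, that $\E\chi_\nu(X)$ vanishes unless all parts of $\nu$ are even, in which case it equals $\prod_i\prod_{e=1}^{\nu_i/2}(N-i+2e-1)$. In terms of $h$, the condition is that $h_{2i}=h_{2i-1}+1$ for all $i$, and the value is $\prod_{i}(N+2i-2)!/h_{2i-1}!$. The claim now follows from the minor summation formula $\pf(ZBZ^t)=\sum_h\det Z_h\,\pf B_h$, with $Z=[z_a^m]_{m<N+\ell}$ and $B$ the tridiagonal skew matrix with $B_{m,m+1}=1/m!$.

In general, $\E X_{ij}X_{i'j'}=\delta_{ii'}\delta_{jj'}+\tau\delta_{ij'}\delta_{ji'}$. So $\partial_\tau\E\Pi=\frac12\E\sum_{i,j}\partial_{X_{ij}}\partial_{X_{ji}}\Pi$. Jacobi's formula and the resolvent identity give
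\[
\sum_{i,j}\partial_{X_{ij}}\partial_{X_{ji}}\Pi=-\Big(\sum_a\partial_{z_a}^2+2\sum_{a<a'}\frac{\partial_{z_a}-\partial_{z_{a'}}}{z_a-z_{a'}}\Big)\Pi=-\Delta^{-1}\sum_a\partial_{z_a}^2(\Delta\Pi).
\]
Thus $\Delta\,\E\Pi$ is obtained from its value at $\tau=0$ by applying $e^{-\tau\partial_{z_a}^2/2}$ in each variable. This replaces $z_a^m$ by $H_m(z_a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\textbf{Step 1: Convergence.} By Cauchy--Schwarz, $\sum_{1\le j<j'}|w_jw_{j'}M_{jj'}|\le\Sigma^2/|\Gamma(\ell+1)|$. Expanding each Pfaffian over matchings shows that the sum over $r\ge1$ in \eqref{eq:exact} is dominated termwise by a series with sum at most $\exp(\Sigma^2/|\Gamma(\ell+1)|)-1$. By Lemma \ref{lem:apriori} and \eqref{eq:w}, the convergence is locally uniform on a complex neighbourhood of $\R\times(-1,1)$. The right side of \eqref{eq:exact} is therefore holomorphic there. Its Taylor coefficients at $(0,0)$ are polynomials in $\ell$, because by Lemma \ref{lem:T} only finitely many terms contribute to each of them.

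\textbf{Step 2: Even exponents.} Let $\ell\ge2$ be even. Put $\beta(u)=be^{-sxu+\tau u^2/2}$ and $z(u)=(1+\tau)x+su$. By \eqref{eq:gen},
\[
\beta(u)H_m(z(u))=m!\sum_{k\ge0}T(m,k)\frac{u^k}{k!}.
\]
Mehler's formula, $\sum_mH_m(z)H_m(z')/m!=s^{-1}\exp\big(s^{-2}(zz'-\frac\tau2(z^2+z'^2))\big)$, then gives
\begin{equation}\label{eq:orth}
\sum_{m\ge0}m!\,T(m,k)T(m,k')=k!\,\delta_{kk'}\qquad(k,k'\in\N_0).
\end{equation}
Also $\beta(u)\beta(u')\kappa(z(u),z(u'))=\sum_{k,k'}W_{kk'}u^ku'^{k'}/(k!\,k'!)$, where
\[
W_{kk'}=\sum_{m=0}^{N+\ell-2}(m+1)!\big(T(m,k)T(m+1,k')-T(m+1,k)T(m,k')\big).
\]

By \eqref{eq:rec1} and \eqref{eq:orth}, the same sum extended over all $m\ge0$ equals
\[
\lambda^{-1}\sum_{m\ge0}m!\,\tilde T(m,k)T(m,k')=\lambda^{-1}\omega_{kk'},
\]
where $\omega$ is the tridiagonal skew matrix with $\omega_{k,k+1}=(k+1)!$. In the omitted terms, group the summands $m-1$ and $m$ for each $m\in\ell+N+2\N_0$, and use \eqref{eq:rec1} again. Their total is $\lambda^{-1}\ell!\,M_{\ell-k,\ell-k'}$. Hence $\lambda W=\omega-\ell!\,M$, where $M$ is indexed through $j=\ell-k$.

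Now put $z_a=z(u_a)$ in Lemma \ref{lem:product}, multiply by $\prod_a\beta(u_a)/\Delta(u)$, and let $u\to0$. This yields
\[
b^\ell s^{\ell(\ell-1)/2}\lambda^{\ell/2}\,\E\det\big(X-(1+\tau)x\big)^\ell=c_{N,\ell}\,\frac{\pf(\omega-\ell!\,M)}{\pf\omega},
\]
with Pfaffians over $0\le k,k'<\ell$, and with $c_{N,\ell}$ independent of $(x,\tau)$. At $x=\tau=0$ we have $T(m,k)=\delta_{mk}$ and $M=0$, so $c_{N,\ell}$ is the moment at that point. Comparing with \eqref{eq:R}, we get
\begin{equation}\label{eq:even}
R_N=\frac{\pf(\omega'+\ell!\,M)}{\pf\omega'}.
\end{equation}
Here the indices are $1\le j,j'\le\ell$, and $\omega'$ is tridiagonal and skew, with $\omega'_{j,j+1}=(\ell-j)!=\ell!/(w_jw_{j+1})$.

We expand \eqref{eq:even} using \cite[Lemma 4.2]{St}, which states that
\[
\pf(B+B')=\sum_{|J|\text{ even}}(-1)^{\sum_{j\in J}j-|J|/2}\,\pf B_{J^c}\,\pf B'_J .
\]
The minor $\pf\omega'_{J^c}$ vanishes unless $J^c$ is a disjoint union of pairs $\{j,j+1\}$, that is, unless $J$ is empty or lies in some $\mathcal J_r$. In that case the sign is $+1$, and $\pf\omega'_{J^c}/\pf\omega'=\ell!^{-r}\prod_{j\in J}w_j$. Since $w_j=0$ for even $j>\ell$, this is \eqref{eq:exact}.

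\textbf{Step 3: General exponents.} Let $Y$ be an $N\times N$ matrix of independent standard Gaussians, and let $V=\frac\tau2\Tr Y^2-sx\Tr Y$. Substituting $X=(1+\tau)x+sY$ in the density gives
\[
R_N=\frac{s^{N\ell}(1-\tau^2)^{\ell(\ell+1)/4}e^{-\ell(1+\tau)x^2/2}}{(1+\tau)^{\ell/2}\,\E e^{V}}\cdot\frac{\E[|\det Y|^\ell e^{V}]}{\E|\det Y|^\ell}.
\]
As $|\Tr Y^2|\le\Tr YY^t$, this is holomorphic near $\R\times(-1,1)$.

Its Taylor coefficients at $(0,0)$ are polynomials in $\ell$. It suffices to check that $\E[|\det Y|^\ell f(Y)]/\E|\det Y|^\ell$ is a polynomial in $\ell$ for each polynomial $f$. Write $Y=OU$, with $O$ Haar orthogonal and $U$ upper triangular. The entries of $U$ are independent of each other and of $O$. They are Gaussian above the diagonal, and $U_{ii}$ has a chi distribution with $N-i+1$ degrees of freedom. The average of $f(OU)$ over $O$ and the off-diagonal entries is a polynomial in the $U_{ii}^2$, since the sign of a row of $U$ can be absorbed in $O$. Finally, $\E U_{ii}^{\ell+2a}/\E U_{ii}^\ell$ is a polynomial in $\ell$ for $a\in\N_0$.

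The Taylor coefficients of the two sides of \eqref{eq:exact} are thus polynomials in $\ell$, and they agree at all positive even integers. They are therefore identical, and \eqref{eq:exact} follows by analytic continuation in $(x,\tau)$. Step 1 then gives \eqref{eq:Sigma}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:edge}}\label{sec:main}

Since $-A_{N,\tau}$ has the same law as $A_{N,\tau}$, we may assume that $x\ge0$. Parametrizing the ellipse shows that
\begin{equation}\label{eq:d}
\dd^2=\min_{|\alpha|=\sqrt N}\big(\lambda^{-2}(\Re\alpha-x)^2+\lambda^2(\Im\alpha)^2\big).
\end{equation}
We use the following two estimates, both proved in Section \ref{sec:kernel}.

\begin{lem}\label{lem:uniform}
Given $\mathcal L$ and $q\ge0$, there are $C,c,\dd_0>0$ such that, for $\ell\in\mathcal L$, $\tau\in(-1,1)$, $0\le x<\sqrt N$ and $\dd\ge\dd_0$,
\[
\sum_{n\ge N}\sum_{j\ge-2}|\Gamma(\ell+n+1)|\;|j|!\,(1+|j|)^{2q}\,|T(\ell+n,\ell-j)|^2\le Ce^{-c\dd^2}.
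\]
\end{lem}

\begin{lem}\label{lem:edge}
Fix $\tau\in(-1,1)$ and $k\in\C$. Let $x\to\infty$, and let $m\in k+\Z$ be such that $v=(\Re m-x^2)/(\lambda x)$ stays bounded. Then
\[
\sqrt{\lambda x\,\Gamma(m+1)}\;T(m,k)=(2\pi)^{-1/4}D_k(v)+o(1),
\]
where the square root is defined by the standard branch of $\log\Gamma$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:uniform} with $q=\max_{\mathcal L}|\ell|+3$. By \eqref{eq:w} and the definition of $\tilde T$, the $j$-th term of $\Sigma$ is at most $C(1+j)^{-2}e^{-c\dd^2/2}$. Hence
\begin{equation}\label{eq:Sigmabound}
\Sigma\le Ce^{-c\dd^2/2},
\end{equation}
and the theorem follows from \eqref{eq:Sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Here $x=\sqrt N+\lambda t/2$. We rewrite \eqref{eq:exact} in a form that involves only $T(\cdot,\ell)$ and $T(\cdot,\ell-1)$ and their nearest neighbours.

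\textbf{Step 1: A fixed Hilbert space.} On $\mathbb H=L^2(0,\infty)^2$, consider the bounded skew bilinear form
\[
\Omega\big((f,\tilde f),(h,\tilde h)\big)=\frac1{2\Gamma(\ell+1)}\int_0^\infty(\tilde fh-f\tilde h).
\]
Let $\bT_j(t)\in\mathbb H$ be the step function which, for $n\in N+2\N_0$, equals
\[
\sqrt{\lambda\sqrt N\,\Gamma(\ell+n+1)}\;(T,\tilde T)(\ell+n,\ell-j)\quad\text{on}\quad\Big[\frac{n-N}{\lambda\sqrt N},\frac{n+2-N}{\lambda\sqrt N}\Big).
\]
Then $M_{jj'}=\Omega(\bT_j,\bT_{j'})$ and $\sum_{j\ge1}|w_j|\|\bT_j\|=\sqrt2\,\Sigma$.

We claim that for fixed $j\ge0$, locally uniformly in $t$,
\begin{equation}\label{eq:Tconv}
\bT_j(t)\to(2\pi)^{-1/4}(D_{\ell-j},-2D_{\ell-j}')(\cdot-t)\quad\text{in }\mathbb H .
\end{equation}
On bounded intervals this follows from Lemma \ref{lem:edge} and the identity $D_{k+1}-kD_{k-1}=-2D_k'$. To bound the tail on $(u,\infty)$, apply Lemma \ref{lem:uniform} with the same $x$, and with $N$ replaced by $\lfloor N+u\lambda\sqrt N\rfloor-2$. By \eqref{eq:d}, the corresponding $\dd$ is at least a constant multiple of $u$ when $u$ and $N$ are large. This proves the claim.

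\textbf{Step 2: A continuous functional.} Consider skew tensors $\cK=\int\mathbf f_a\wedge\mathbf h_a\,da$ over $\mathbb H$, where the integral may be a sum. Equip them with the projective norm $\|\cK\|_1=\inf\int\|\mathbf f_a\|\|\mathbf h_a\|\,da$. Set
\[
\Phi(\cK)=1+\sum_{r\ge1}\frac1{r!}\int\pf\,\Omega[\mathbf f_{a_1},\mathbf h_{a_1},\dots,\mathbf f_{a_r},\mathbf h_{a_r}]\,da_1\cdots da_r,
\]
where $\Omega[\cdots]$ is the Gram matrix of the listed vectors. Its Pfaffian is an alternating $2r$-linear form, of norm at most $C^r(2r)^{r/2}$ by Hadamard's inequality. The $r$-th term is thus a bounded linear function of $\cK^{\wedge r}$, and $\Phi$ is well defined and continuous for $\|\cdot\|_1$.

Define
\[
\cK_N=\sum_{\substack{1\le j<j'\\ j\text{ odd},\ j'\text{ even}}}w_jw_{j'}\,\bT_j\wedge\bT_{j'},\qquad \bV_N=\sum_{j\ge2\text{ even}}w_j\bT_j .
\]
Let $\varepsilon$ be the skew matrix whose entry at $j<j'$ is one if $j$ is odd and $j'$ is even, and zero otherwise. Its Pfaffian minor on $j_1<\dots<j_{2r}$ is the indicator of $\mathcal J_r$. Indeed, if $j_1$ is even then the first row vanishes. If $j_1$ and $j_2$ are odd then the first two rows agree. Otherwise the second row has a single non-zero entry, and we conclude by induction. Expanding $\cK_N^{\wedge r}/r!$ in these minors shows that \eqref{eq:exact} reads $R_N=\Phi(\cK_N)$.

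\textbf{Step 3: Differentiation in $t$.} By \eqref{eq:rec1}, $2\partial_t(w_j\bT_j)=w_j\bT_{j-1}-w_{j+2}\bT_{j+1}$. Termwise differentiation is justified by Lemma \ref{lem:apriori}, and the sums telescope. Using $\bT_j\wedge\bT_j=0$, we find
\[
\partial_t\bV_N=\tfrac\ell2\,\bT_1,\qquad \partial_t\cK_N=\tfrac12\,\bT_0\wedge\bV_N .
\]
For large $t_0$ and all large $N$, \eqref{eq:Sigmabound} gives $\|\bV_N(-t_0)\|+\|\cK_N(-t_0)\|_1\le Ce^{-ct_0^2}$.

Integrate the first identity from $-t_0$ to $t$, use \eqref{eq:Tconv}, and let $N\to\infty$ and then $t_0\to\infty$. Then do the same with the second identity. With $\mathbf f_i(a)=(f_i,-2f_i')(\cdot+a)$, we obtain
\[
\bV_N(t)\to2(2\pi)^{-1/4}\,\mathbf f_2(-t),\qquad
\cK_N(t)\to(2\pi)^{-1/2}\int_{-t}^\infty\mathbf f_1(a)\wedge\mathbf f_2(a)\,da,
\]
locally uniformly in $t$. Since $(2\pi)^{-1/2}\Omega(\mathbf f_i(a),\mathbf f_{i'}(a'))=\mathcal H_{ii'}(a,a')$, the continuity of $\Phi$ gives $R_N\to\mathcal P_\ell(t)$.

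\textbf{Step 4: The tail.} As $v\to\infty$ we have $D_k(v)=v^ke^{-v^2/4}(1+O(v^{-2}))$, and this expansion may be differentiated \cite[\S12.9]{DLMF}. Hence $f_2/f_1=\frac\ell2v^{-2}(1+O(v^{-2}))$, and
\[
f_1f_2'-f_1'f_2=-\ell\,v^{2\ell-3}e^{-v^2/2}(1+O(v^{-2})).
\]
Integrating twice shows that the term $r=1$ of $\mathcal P_\ell(t)$ gives the correction in \eqref{eq:tail}. By Hadamard's inequality, the terms $r\ge2$ contribute $O(|t|^Ce^{-t^2})$.
\end{proof}

\section{The Kernel and the Proofs of Lemmas \ref{lem:apriori}, \ref{lem:uniform} and \ref{lem:edge}}\label{sec:kernel}

Except in the last proof, we write $m=\ell+n$, $k=\ell-j$ and $p=n+j$. We also put $m_*=\Re m$ and $k_*=\Re k$.

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Let $(x_0,\tau_0)$ be the given real point. Fix an integer $j_0\ge\Re\ell+1$, and suppose first that $j\ge j_0$ and $n\ge1$. Euler's beta integral turns \eqref{eq:series} into
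\[
\Psi(y)=\frac1{\Gamma(-k)\Gamma(m+1)}\int_0^1t^{-k-1}(1-t)^m\,\E_{\xi'}\big[y'^{\,p}e^{tyy'}\big]\,dt .
\]
The coefficient of $\xi\xi'$ in $yy'$ is $\ii\tau/s$, whose real part is small when $\tau$ is near $\tau_0$. So we may integrate over $\xi$ first, which gives
\[
T(m,k)=\frac{b\,s^k}{\Gamma(-k)\Gamma(m+1)}\int_0^1t^{-k-1}(1-t)^m\,\E\big[y'^{\,p}e^{txy'+\sigma^2t^2y'^2/2}\big]\,dt .
\]

Put $B=1+t^2\Re(\tau\sigma^2)$ and fix $\theta_1\in(|\tau_0|,1)$. The exponential and the Gaussian density together have modulus $\exp(-B\xi'^2/2+O(1+|\xi'|))$. We use the inequality $|y'|^p\le\sqrt{p!}\,a^{-p/2}e^{a|y'|^2/2}$ with $a=B/\theta_1$. Since $|y'|^2=|\tau|\xi'^2+O(1+|\xi'|)$, the expectation is at most $C\sqrt{p!}\,(\theta_1/B)^{p/2}$ in modulus.

Next, $|t^{-k-1}(1-t)^m|\le t^{j-j_0}(1-t)^{n-1}$ and $|\Gamma(-k)\Gamma(m+1)|^{-1}\le Cp^C/(n!\,j!)$. The binomial theorem therefore gives
\[
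\sqrt{n!\,j!}\;|T(m,k)|\le Cp^C\sup_{0\le t\le1}\Big(\theta_1\,\frac{t^2|s|^{-2}+(1-t)^2}{B}\Big)^{p/2}.
\]
For real $\tau$ the numerator equals $B-2t(1-t)\le B$. So on a small neighbourhood the expression in parentheses is bounded by a constant less than one. This proves the lemma for $j\ge j_0$.

Finally, \eqref{eq:rec1} and \eqref{eq:rec2} express $T(m,k+1)$ as a combination of $T(m-1,k)$, $T(m,k)$ and $(m+1)T(m+1,k)$, with locally bounded coefficients. Applying this finitely many times, and increasing $\theta$, we obtain the bound for $-2\le j<j_0$ and large $n$. The finitely many remaining functions are locally bounded by Lemma \ref{lem:T}.
\end{proof}

From now on $x$ and $\tau$ are real. Completing the square gives
\begin{equation}\label{eq:gauss}
b^2|e^{g(z)}|^2e^{-|z|^2}=s\,e^{-\mathcal Q(z)},\qquad \mathcal Q(z)=(1+\tau)(\Re z-x)^2+(1-\tau)(\Im z)^2 .
\end{equation}
Combining this with Stirling's formula and $\log(1+w)\ge w-w^2/2$ for $w\ge0$, we get, for $m_*\ge1$ and $|z|\ge\sqrt{m_*}$,
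\begin{equation}\label{eq:stirling}
\sqrt{\Gamma(m_*+1)}\;|z|^{-m_*}\,b\,|e^{g(z)}|\le Cs^{1/2}m_*^{1/4}\exp\Big((|z|-\sqrt{m_*})^2-\tfrac12\mathcal Q(z)\Big).
\end{equation}
For large $m_*$, this remains true for $|z|\ge\sqrt{m_*}-O(1)$, with a larger constant.

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
All constants in this proof depend only on $\mathcal L$ and $q$. We assume that $\dd\ge2$, and put $\Lambda=N-x^2$. Taking $\alpha=\sqrt N$ and $\alpha=x+\ii\sqrt\Lambda$ in \eqref{eq:d} gives $\dd\lambda\le\sqrt N-x$ and $\dd^2\le\lambda^2\Lambda$. Consequently
\begin{equation}\label{eq:Lambda}
\Lambda\ge\dd^2\max(\lambda^2,\lambda^{-2})\ge4,\qquad \Lambda\ge\dd\lambda x .
\end{equation}
For $n\ge N$ we then have $m_*-x^2\ge\Lambda-1\ge\Lambda/2$. The number $\delta=\dd^2/(4\Lambda)$ satisfies
\begin{equation}\label{eq:delta}
\delta\le\tfrac14(1-|\tau|),\qquad \lambda x\delta\le\tfrac14\dd .
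\end{equation}
In Steps 1 and 2 we take $k\in\{\ell+1,\ell+2\}$, so that $k_*>0$, and prove that
\begin{equation}\label{eq:top}
\sum_{n\ge N}\Gamma(m_*+1)\,|T(m,k)|^2\le Ce^{-c\dd^2}.
\end{equation}

For $\rho>0$, deform the contour in \eqref{eq:T} to the circle $|z|=\rho$, together with the two sides of the part of $[0,y]$ outside this circle. This is allowed because $k_*>0$. Write $T(m,k)=U_n(\rho)+U_n'(\rho)$ for the two contributions. Average $|T(m,k)|^2$ over $\rho^2\ge m_*/(1-\delta)$ with the weight $\rho^{2m_*}e^{-(1-\delta)\rho^2}d(\rho^2)$. The total weight is at least $\frac12\Gamma(m_*+1)(1-\delta)^{-m_*-1}$, since the median of a Gamma distribution of shape $m_*+1$ exceeds $m_*$. Hence the left side of \eqref{eq:top} is at most $4S+2S'$, where
\begin{align*}
S&=(1-\delta)^N\int_0^\infty\sum_{n\ge N}\rho^{2m_*}|U_n(\rho)|^2\,e^{-(1-\delta)\rho^2}\,d(\rho^2),\\
S'&=\sum_{n\ge N}\Gamma(m_*+1)\sup_{\rho^2\ge m_*/(1-\delta)}|U_n'(\rho)|^2 .
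\end{align*}

\textbf{Step 1: The circle.} The numbers $\rho^pU_n(\rho)$ are Fourier coefficients of the function $b\,s^ke^{g(z)}\E(1-y/z)^k$ on $|z|=\rho$. Since $s|\sigma|\le1$, this function is at most $C\rho^{-k_*}b\,|e^{g(z)}|(1+s|z-x|)^{k_*}$ in modulus. Bessel's inequality and \eqref{eq:gauss} give
\[
S\le C(1-\delta)^N\int_\C(1+s|z-x|)^{2k_*}\,s\,e^{-\mathcal Q(z)+\delta|z|^2}\,d^2z .
\]
By \eqref{eq:delta}, the Gaussian measure $s\,e^{-\mathcal Q(z)+\delta|z|^2}d^2z$ has mass at most $C\exp\big(\frac{\delta(1+\tau)x^2}{1+\tau-\delta}\big)$. After normalizing this measure, $s(z-x)$ has bounded variance and mean $sx\delta/(1+\tau-\delta)\le\dd/3$. The polynomial factor therefore costs at most $C\dd^{2k_*}$. Using $N\log(1-\delta)\le-\delta N-\delta^2x^2/2$ and \eqref{eq:delta},
\[
N\log(1-\delta)+\frac{\delta(1+\tau)x^2}{1+\tau-\delta}\le-\delta\Lambda+\delta^2x^2\frac{1-\tau+\delta}{2(1+\tau-\delta)}\le-\delta\Lambda+(\lambda x\delta)^2\le-\frac{3\dd^2}{16}.
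\]
Thus $S\le Ce^{-\dd^2/8}$.

\textbf{Step 2: The cut.} Let $\rho^2\ge m_*/(1-\delta)$, so that $\rho>x$. We have
\[
|U_n'(\rho)|\le C\,b\;\E\int_\rho^\infty r^{-m_*-1}\big(s(|y|-r)_+\big)^{k_*}\,|e^{g(ry/|y|)}|\,dr .
\]

Suppose that $\tau\le0$. Then $\Re y=x$, so $0\le\Re z\le x$ on $[0,y]$, and hence $b|e^{g(z)}|\le e^{x^2/2}$ there. Also $s(|y|-r)\le|\xi|$. It follows that $|U_n'|\le Ce^{x^2/2}m_*^{-1-m_*/2}$. By Stirling's formula,
\[
S'\le C\sum_{n\ge N}e^{-(m_*-x^2)}\le Ce^{-\Lambda}\le Ce^{-\dd^2}.
\]

Suppose that $\tau>0$. Then $y$ is real. Since $x\ge0$, the contribution of $y<0$ to the bound is no larger than that of $y>0$. For $r\ge x$ we have $\E(s(y-r)_+)^{k_*}\le Ce^{-(r-x)^2/(2\sigma^2)}$, and $\frac{1+\tau}2+\frac1{2\sigma^2}=\frac{1+\tau}{2\tau}\ge1$. Put $\epsilon_n=\sqrt{m_*}-x$ and $v=r-\sqrt{m_*}$. Then $v\ge\delta\sqrt{m_*}/2$ on the range of integration, and \eqref{eq:stirling} gives
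\[
\sqrt{\Gamma(m_*+1)}\,|U_n'|\le Cs^{1/2}m_*^{-1/4}\int_{\delta\sqrt{m_*}/2}^\infty e^{v^2-(v+\epsilon_n)^2}dv\le\frac{Cs^{1/2}}{m_*^{1/4}\epsilon_n}\,e^{-\delta\sqrt{m_*}\,\epsilon_n}.
\]
Here $\delta\sqrt{m_*}\,\epsilon_n\ge\delta(m_*-x^2)/2\ge\dd^2/16$. Comparing the sum over $n$ with an integral, we find
\[
S'\le\frac{Cs}{\sqrt{N-2}-x}\,e^{-\dd^2/8}\le Ce^{-\dd^2/8}.
\]
The last step uses $s\le2\lambda$ and $\sqrt{N-2}-x\ge\frac12(\sqrt N-x)\ge\frac12\dd\lambda$. This completes the proof of \eqref{eq:top}.

\textbf{Step 3: The remaining values of $k$.} Fix $n\ge N$. For $j\ge-2$, put
\[
\alpha_j=(1+|j|)^q\sqrt{|j|!},\qquad u_j=\ii^{-j}\alpha_j\,T(m,\ell-j).
\]
By Lemma \ref{lem:apriori}, $u_j$ decays exponentially in $j$. In these variables, $\sQ$ and $\sP$ act as
\[
u\mapsto-\ii\Big(\frac{\alpha_j}{\alpha_{j-1}}\,u_{j-1}\pm(j-\ell)\frac{\alpha_j}{\alpha_{j+1}}\,u_{j+1}\Big),
\]
with the upper sign for $\sQ$. For $j\ge0$, the two coefficients are $\sqrt j$ and $\sqrt{j+1}$, up to errors $O((1+j)^{-1/2})$.

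On square-summable sequences indexed by $j\ge0$, define $(\mathsf au)_j=\sqrt{j+1}\,u_{j+1}$, with adjoint $(\mathsf a^*u)_j=\sqrt j\,u_{j-1}$. The rows $j\ge0$ of $\sQ$, $\sQ^2$ and $\sP^2$ then differ from those of $-\ii(\mathsf a^*+\mathsf a)$, $-(\mathsf a^*+\mathsf a)^2$ and $-(\mathsf a^*-\mathsf a)^2$ by banded matrices with bounded entries. These error matrices include the entries acting on $u_{-1}$ and $u_{-2}$. So for $u=(u_j)_{j\ge0}$, equation \eqref{eq:rec3} becomes
\[
\Big(m+\tfrac12-x^2+\ii\lambda x(\mathsf a^*+\mathsf a)+\tfrac14\lambda^2(\mathsf a^*+\mathsf a)^2-\tfrac14\lambda^{-2}(\mathsf a^*-\mathsf a)^2\Big)u=\mathsf e,
\]
where, by \eqref{eq:Lambda},
\[
\|\mathsf e\|\le C(\lambda x+\lambda^2+\lambda^{-2})\big(\|u\|+|u_{-1}|+|u_{-2}|\big)\le\frac{3C\Lambda}{\dd}\big(\|u\|+|u_{-1}|+|u_{-2}|\big).
\]

The operator $\mathsf a^*+\mathsf a$ is symmetric, and both $(\mathsf a^*+\mathsf a)^2$ and $-(\mathsf a^*-\mathsf a)^2$ are non-negative. Taking the real part of the inner product with $u$ gives $\frac12\Lambda\|u\|\le\|\mathsf e\|$. If $\dd\ge\dd_0:=\max(2,12C)$, it follows that
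\[
\|u\|\le|u_{-1}|+|u_{-2}| .
\]
Square this, multiply by $|\Gamma(m+1)|\le\Gamma(m_*+1)$, and sum over $n\ge N$. The lemma now follows from \eqref{eq:top}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
Constants may now depend on $\tau$, $k$ and the bound on $v$. In \eqref{eq:T}, take as contour the boundary of
\[
\{|z|\le x\}\cup\{\dist(z,[0,y])\le1\}.
\]
On it, $|z|\ge x=\sqrt{m_*}+O(1)$ and $|z-y|\ge1$. By \eqref{eq:stirling}, the integrand multiplied by $\sqrt{\lambda x\Gamma(m+1)}\,b\,s^k$ is at most
\[
C|z-y|^{|k|}\exp\Big(\big(|z|-x+O(1)\big)^2-\tfrac12\mathcal Q(z)\Big)
\]
in modulus. On the circle $|z|=x$, this is at most $C(1+|\xi|)^{|k|}e^{-c|z-x|^2}$.

The rest of the contour has length $O(1+|\xi|)$, and on it $|z|-x\le|\sigma\xi|+1$ and $|z-y|=O(1+|\xi|)$. On this part, if $\tau\ge0$ then $|\Im z|\le1$, so $|\Re z-x|\ge|z|-x-1$. If $\tau<0$ then $|\Re z|\le x+1$, so $|\Im z|\ge|z|-x-1$. In both cases the exponent is at most
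\[
\tfrac12(1-|\tau|)|\sigma|^2\xi^2+O(1+|\xi|)\le\tfrac14\xi^2+O(1+|\xi|).
\]
Dominated convergence therefore applies, both along the contour and in $\xi$.

For $z=x+\zeta$ with $\zeta$ bounded, Stirling's formula gives
\[
\sqrt{\lambda x\Gamma(m+1)}\;b\,z^{-m-1}e^{g(z)}=(2\pi)^{1/4}\sqrt{1-\tau}\,\exp\Big(\tfrac14\lambda^2v^2+\tfrac12(1-\tau)\zeta^2-\lambda v\zeta+o(1)\Big).
\]
The remaining factor of the integrand tends to $s^k(\zeta-\sigma\xi)^k$. The limiting contour passes to the right of $\sigma\xi$, and we deform it to $\zeta=\sigma\xi+w/s$ with $\Re w=1$. A Gaussian integration, which may be exchanged with the integral in $w$, gives
\[
\E\exp\Big(\tfrac12(1-\tau)\zeta^2-\lambda v\zeta\Big)=\sqrt{1+\tau}\,\exp\Big(\tfrac12w^2-vw+\frac{\tau v^2}{2(1+\tau)}\Big).
\]
Since $\frac14\lambda^2+\frac\tau{2(1+\tau)}=\frac14$, the quantity in the lemma equals
\[
(2\pi)^{1/4}\,\frac{e^{v^2/4}}{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}w^ke^{w^2/2-vw}\,dw+o(1).
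\]
By \cite[12.5.6]{DLMF}, this is $(2\pi)^{-1/4}D_k(v)+o(1)$.
\end{proof}

\appendix

\section{Corollary \ref{cor:conj} and the Barnes Function}\label{sec:app}

The computation of the constant is standard; see \cite{SS,Ki}. From $G(z+1)=\Gamma(z)G(z)$ we get
\[
\prod_{i=1}^N\frac{\Gamma(\frac{i+\ell}2)}{\Gamma(\frac i2)}=\frac{G(\frac12)}{G(\frac\ell2+\frac12)\,G(\frac\ell2+1)}\cdot\frac{G(\frac{N+\ell+1}2)\,G(\frac{N+\ell}2+1)}{G(\frac{N+1}2)\,G(\frac N2+1)} .
\]
The asymptotic expansion of $\log G$ \cite[\S5.17]{DLMF} gives, locally uniformly in $a$,
\[
\frac{G(z+a+1)}{G(z+1)}=(2\pi)^{a/2}e^{-az}z^{az+a^2/2}\big(1+O(z^{-1})\big)\qquad(z\to\infty).
\]
Taking $z=N/2$, the last fraction in the product formula is
\[
(2\pi)^{\ell/2}e^{-N\ell/2}(N/2)^{N\ell/2+\ell(\ell-1)/4}\big(1+O(N^{-1})\big).
\]
Inserting this in \eqref{eq:R} and applying Theorem \ref{thm:main} proves the moment formula.

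For the central limit theorem, note that $N\ge\dd^2\to\infty$ by \eqref{eq:Lambda}. Apply the moment formula with $\ell=\ii\vartheta\big(\frac12\log\frac N{1-\tau^2}\big)^{-1/2}$, where $\vartheta\in\R$. Since $C_0(\ell)\to1$ as $\ell\to0$, the characteristic function of the normalized variable tends to $e^{-\vartheta^2/2}$. \qed

\begin{thebibliography}{99}
\bibitem{AKP} G. Akemann, M. Kieburg and M. J. Phillips. Skew-orthogonal Laguerre polynomials for chiral real asymmetric random matrices. \emph{J. Phys. A} 43 (2010), 375207.
\bibitem{APS} G. Akemann, M. J. Phillips and H.-J. Sommers. Characteristic polynomials in real Ginibre ensembles. \emph{J. Phys. A} 42 (2009), 012001.
\bibitem{BO} A. Borodin and A. Okounkov. A Fredholm determinant formula for Toeplitz determinants. \emph{Integral Equations Operator Theory} 37 (2000), 386--396.
\bibitem{BDHK} P. Bourgade, G. Dubach, L. Hartung and A. Keles. Fisher--Hartwig asymptotics for non-Hermitian random matrices. arXiv:2512.09123.
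\bibitem{CL} G. Cipolloni and B. Landon. Gaussian multiplicative chaos for i.i.d.\ matrices. arXiv:2605.29962.
\bibitem{DS} A. Dea\~no and N. Simm. Characteristic polynomials of complex random matrices and Painlev\'e transcendents. arXiv:1909.06334.
\bibitem{Fy} Y. V. Fyodorov. Topology trivialization transition in random non-gradient autonomous ODEs on a sphere. \emph{J. Stat. Mech.} (2016), 124003.
\bibitem{FT} Y. V. Fyodorov and W. Tarnowski. Condition numbers for real eigenvalues in the real elliptic Gaussian ensemble. \emph{Ann. Henri Poincar\'e} 22 (2021), 309--330.
\bibitem{GC} J. S. Geronimo and K. M. Case. Scattering theory and polynomials orthogonal on the unit circle. \emph{J. Math. Phys.} 20 (1979), 299--310.
\bibitem{Gr} J. Grela. Diffusion method in random matrix theory. \emph{J. Phys. A} 49 (2016), 015201.
\bibitem{Ki} P. Kivimae. Moments of characteristic polynomials of non-symmetric random matrices. arXiv:2410.07478.
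\bibitem{LW} S. Lahiry and T. Wolfs. Joint moments of characteristic polynomials of random normal matrices with varying exponents. arXiv:2612.38077.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}. \url{https://dlmf.nist.gov}.
\bibitem{SS} A. Serebryakov and N. Simm. Schur function expansion in non-Hermitian ensembles and averages of characteristic polynomials. arXiv:2310.20686.
\bibitem{SK} H.-J. Sommers and B. A. Khoruzhenko. Schur function averages for the real Ginibre ensemble. \emph{J. Phys. A} 42 (2009), 222002.
\bibitem{St} J. R. Stembridge. Nonintersecting paths, Pfaffians, and plane partitions. \emph{Adv. Math.} 83 (1990), 96--131.
\bibitem{WW} C. Webb and M. D. Wong. On the moments of the characteristic polynomial of a Ginibre random matrix. arXiv:1704.04102.
\end{thebibliography}
\end{document}
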